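\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wtX}{\widetilde{X}_n}
\newcommand{\wtl}{\widetilde{\lambda}}
\newcommand{\wtu}{\widetilde{u}}
\newcommand{\convas}{\overset{\mathrm{a.s.}}{\longrightarrow}}

\title[A min--max proof of the phase transition]{A min--max proof of the phase transition for finite rank perturbations of large random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

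\begin{abstract}
We give a short proof of the theorem of Benaych-Georges and Nadakuditi on the almost sure limits of the extreme eigenvalues of a finite rank perturbation of a large random matrix. Each eigenvalue is bounded from above and from below by evaluating a quadratic form on an explicit subspace. Repeated spikes, spikes of both signs and critical spikes need no separate treatment, and the probabilistic part is a single fourth moment estimate. The eigenvector theorems and the multiplicative analogues follow with little further work. We also obtain the eigenvector phase transition for every rank, and correct its multiplicative form when the edge of the spectrum is at zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n$ be a symmetric or Hermitian matrix of large size $n$, and let $P_n$ be one of fixed rank $r$. Where are the extreme eigenvalues of $X_n+P_n$? Interlacing shows that at most $r$ of them can leave the interval spanned by the spectrum of $X_n$, but not whether any do. When the eigenspaces of the two matrices are in uniformly random relative position, there is a sharp answer. An eigenvalue $\theta$ of $P_n$, called a \emph{spike}, creates an outlier exactly when the equation $G(z)=1/\theta$ has a solution beyond the edges of the limiting spectrum of $X_n$, where $G$ is the Cauchy transform of the limiting eigenvalue distribution. This transition was discovered for Wishart matrices by Baik, Ben Arous and P\'ech\'e \cite{bbp}. It was proved for an arbitrary compactly supported limit by Benaych-Georges and Nadakuditi \cite{bgn}, whose theorem is the subject of this paper.

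The proof in \cite{bgn} describes the outliers as the zeros of an $r\times r$ determinant. It establishes locally uniform convergence of this determinant in the complex plane, counts zeros by the argument principle when the spikes are distinct, and reaches repeated spikes by approximation. Huang \cite{huang} replaced the complex analysis by a real argument, valid also for growing rank. He follows the eigenvalues of the underlying $r\times r$ matrix as monotone functions of $z$, counts their sign changes, and compares the count with that of a diagonal matrix. Counts of this kind can also be phrased in terms of inertia; see \cite{shmalo,lpzz} for recent uses in other models. Noiry \cite{noiry} detects outliers as atoms of a limiting spectral measure, with interlacing as a further input to determine their number.

The proof given here does not characterize or count the outliers. We fix a real number $z$ and decide on which side of it the $i$-th eigenvalue lies, by testing the quadratic form of $X_n+P_n$ on a subspace. The upper bound is the Cauchy--Schwarz inequality. The lower bound comes from applying $(zI-X_n)^{-1}$ to the first $i$ eigenvectors of $P_n$. Thus we need no determinant, no eigenvalue branches or inertia formula, no perturbation theory for the $r\times r$ matrix, and no uniformity in $z$. On the probabilistic side, we need neither concentration of measure nor moments of Haar matrices. The whole proof of the eigenvalue theorem consists of Proposition \ref{prop:bounds}, Section \ref{sec:eig} and Lemma \ref{lem:iso}.

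The ingredients have antecedents. Peng \cite{peng} used the min--max principle and approximate eigenvectors built from a resolvent for the deformed GOE and the Gaussian spiked population model. His upper bound relies on Gaussian comparison inequalities and nets, which the Cauchy--Schwarz step replaces here. Variational proofs for Gaussian noise, based on Lehner's formula, are given in \cite{bcsv,kunisky}. Our two bounds can be viewed as an asymptotic form of the Birman--Schwinger principle \cite{birman,schwinger}, although we do not invoke it. The reduction to an $r\times r$ compression of the resolvent and the computation of the eigenvector projections go back to \cite{bgn} (see also \cite{huang}). Our change to the latter is to evaluate the resolvent at a fixed point rather than at the eigenvalue, which also settles the eigenvectors at the edge for every rank.

Section \ref{sec:main} contains the statements, Section \ref{sec:ex} some examples, and Section \ref{sec:outline} the idea of the proof. The deterministic bounds are established in Section \ref{sec:bounds} and the theorems are proved in Sections \ref{sec:eig}--\ref{sec:mult}. The one probabilistic lemma is in the Appendix.

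\section{Main results}\label{sec:main}

\subsection{Definitions and hypotheses}\label{sec:hyp}
The hypotheses are those of \cite{bgn}. Let $\K$ be $\R$ or $\C$; when $\K=\R$, read ``symmetric'' for ``Hermitian'' and ``orthogonal'' for ``unitary''. For each $n$, let $X_n$ and $P_n$ be independent random $n\times n$ Hermitian matrices over $\K$, at least one of which has a law invariant under unitary conjugation. We write $\la_1(\cdot)\ge\dots\ge\la_n(\cdot)$ for ordered eigenvalues and assume the following.
\begin{itemize}
\item Almost surely, $\frac1n\sum_k\delta_{\la_k(X_n)}$ converges weakly to a deterministic, compactly supported probability measure $\mu$, and
\[
\la_n(X_n)\to a:=\min\operatorname{supp}\mu,\qquad \la_1(X_n)\to b:=\max\operatorname{supp}\mu.
\]
\item The matrix $P_n$ has rank $r$, and its non-zero eigenvalues
\[
\theta_1\ge\dots\ge\theta_s>0>\theta_{s+1}\ge\dots\ge\theta_r\qquad(0\le s\le r)
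\]
are deterministic and independent of $n$.
\end{itemize}

\subsection{Notation}
We factor $P_n=U_n\Theta U_n^*$, with $\Theta=\diag(\theta_1,\dots,\theta_r)$ and $U_n^*U_n=I_r$. The orthogonal projections onto the range of $P_n$ and onto $\ker(\theta I-P_n)$ are denoted by $\Pi$ and $\Pi_\theta$. Norms are Euclidean or operator norms. The Cauchy transform
\[
G(z)=\int\frac{\ud\mu(t)}{z-t}\qquad(z\in\R\setminus[a,b])
\]
is a decreasing bijection from $(b,\infty)$ onto $(0,G(b^+))$ and from $(-\infty,a)$ onto $(G(a^-),0)$. We write $G^{-1}$ for the inverse map. The one-sided limits $G(b^+)$ and $G(a^-)$ may be infinite, and we set $1/(\pm\infty)=0$.

\subsection{Extreme eigenvalues and eigenvectors under additive perturbations}
Let $\wtX=X_n+P_n$. The following is the main theorem of \cite{bgn}.

\begin{Th}[Eigenvalue phase transition]\label{th:eig}
For all fixed $i\ge1$ and $j\ge0$,
\begin{align*}
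\la_i(\wtX)&\convas
\begin{cases}
G^{-1}(1/\theta_i)&\text{if $i\le s$ and $\theta_i>1/G(b^+)$,}\\
b&\text{otherwise,}
\end{cases}\\
\la_{n-j}(\wtX)&\convas
\begin{cases}
G^{-1}(1/\theta_{r-j})&\text{if $j<r-s$ and $\theta_{r-j}<1/G(a^-)$,}\\
a&\text{otherwise.}
\end{cases}
\end{align*}
\end{Th}

\begin{Th}[Norm of the eigenvector projection]\label{th:vec}
Let $\theta=\theta_{i_0}$ satisfy $G(a^-)<1/\theta<G(b^+)$, and put $\rho=G^{-1}(1/\theta)$. Let $\wtu$ be any unit eigenvector of $\wtX$ for the eigenvalue $\la_{i_0}(\wtX)$ if $\theta>0$, or $\la_{n-r+i_0}(\wtX)$ if $\theta<0$. Then
\[
\|\Pi_\theta\wtu\|^2\convas\frac{-1}{\theta^2G'(\rho)}
\qquad\text{and}\qquad
\|(\Pi-\Pi_\theta)\wtu\|\convas0.
\]
\end{Th}

\begin{Th}[Eigenvector phase transition]\label{th:edge}
Let $\wtu$ be any unit eigenvector of $\wtX$, with eigenvalue $\wtl$. Suppose either that $\wtl\convas b$ and $G'(b^+)=-\infty$, or that $\wtl\convas a$ and $G'(a^-)=-\infty$. Then $\|\Pi\wtu\|\convas0$.
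\end{Th}

Theorem \ref{th:vec} is \cite[Th.~2.2]{bgn}. For $r=1$, Theorems \ref{th:eig} and \ref{th:edge} together give \cite[Th.~2.3]{bgn}. An extension to $r>1$ is envisaged in \cite[Rem.~2.5]{bgn} under a hypothesis on eigenvalue spacings; no such hypothesis is needed.

\subsection{Extreme eigenvalues and eigenvectors under multiplicative perturbations}
Now assume in addition that $X_n$ is non-negative definite and that $\mu\ne\delta_0$. The transform
\[
T(z)=\int\frac{t}{z-t}\,\ud\mu(t)\qquad(z\in\R\setminus[a,b])
\]
has the same monotonicity properties as $G$, and $T^{-1}$ is defined in the same way.

\begin{Th}[Multiplicative phase transitions]\label{th:mult}
Let $\wtX=X_n(I+P_n)$, and replace $G$ by $T$ throughout. Then:
\begin{enumerate}
\item[a)] Theorem \ref{th:eig} holds.
\item[b)] Theorem \ref{th:vec} holds, the first limit being $-1/(\theta^2\rho T'(\rho)+\theta)$.
\item[c)] Theorem \ref{th:edge} holds at $b$, and at $a$ if $a>0$. If $a=0$, it holds at $a$ provided that $\mu(\{0\})=0$ and no $\theta_j$ equals $-1$.
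\end{enumerate}
\end{Th}

These statements correspond to \cite[Th.~2.6--2.8]{bgn}. The proviso for $a=0$ does not appear there. Section \ref{sec:hard} shows that neither of its two conditions can be dropped.

\subsection{Extensions}
\begin{rmq}
Independence and invariance enter only through Lemma \ref{lem:iso}. The theorems therefore hold for any model that satisfies the two spectral assumptions of Section \ref{sec:hyp} and the conclusion of that lemma. We do not consider eigenvalues in the gaps of the support of $\mu$.
\end{rmq}

\section{Examples}\label{sec:ex}

\subsection{Additive perturbation of a Gaussian Wigner matrix}
Let $X_n$ be a GOE or GUE matrix, scaled so that $\mu$ is the semicircle law on $[-2,2]$. Then $G(2^+)=1$ and $G'(2^+)=-\infty$. A spike $\theta_i>1$ produces an eigenvalue tending to $\theta_i+1/\theta_i$, with $\|\Pi_{\theta_i}\wtu\|^2\to1-\theta_i^{-2}$. If $0<\theta_i\le1$, the $i$-th eigenvalue tends to $2$, and its eigenvector is asymptotically orthogonal to the whole range of $P_n$.

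\subsection{Multiplicative perturbation with an edge at zero}\label{sec:hard}
Take $P_n=\theta uu^*$ with $u$ uniform on the unit sphere. In both examples below, $a=0$, $T'(0^-)=-\infty$ and $1/\theta\le T(0^-)$, as required in \cite[Th.~2.8]{bgn}, and the smallest eigenvalue of $X_n(I+P_n)$ is $0$.

First let $X_n=\diag(1/n,2/n,\dots,1)$ and $\theta=-1$. The kernel of $X_n(I+P_n)$ is spanned by $u$, so $\|\Pi\wtu\|=1$.

Next replace every other diagonal entry of $X_n$ by $0$, so that $\mu(\{0\})=1/2$, and take $\theta=-1/2$. If $Q$ is the orthogonal projection onto $\ker X_n$, then $v=(I+P_n)^{-1}Qu$ lies in the kernel of $X_n(I+P_n)$. We have $\|v\|\le2$, while $u^*v=2u^*Qu\to1$ by Lemma \ref{lem:iso} applied to $Q$. So $\|\Pi\wtu\|$ does not tend to $0$ for $\wtu=v/\|v\|$.

\section{Outline of the proofs}\label{sec:outline}

Consider $X+\theta uu^*$ with $\theta>0$. Fix $z>b$, and put $D=zI-X$ and $m=u^*D^{-1}u$. Since $u$ is in random position, $m$ is close to $G(z)$. The Cauchy--Schwarz inequality gives
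\[
|u^*x|^2\le m\,x^*Dx\quad\text{for all $x$},\qquad\text{with equality at }x=D^{-1}u.
\]
Hence the largest eigenvalue is at most $z$ if $\theta m<1$, and at least $z$ if $\theta m>1$. This is the phase transition. For higher rank, we use the inequality on the vectors orthogonal to the first $i-1$ eigenvectors of $P$, and the case of equality on the span of the first $i$.

\section{Variational bounds for the perturbed eigenvalues}\label{sec:bounds}

We use the min--max principle \cite[\S4.2]{hj} in the following form, for a Hermitian matrix $Y$. If $x^*Yx\le z\|x\|^2$ on a subspace of codimension at most $i-1$, then $\la_i(Y)\le z$. If $x^*Yx\ge z\|x\|^2$ on a subspace of dimension at least $i$, then $\la_i(Y)\ge z$.

Set $\tau_i=\theta_i$ for $i\le s$ and $\tau_i=0$ for $i>s$. The next statement is deterministic.

\begin{propo}\label{prop:bounds}
Let $Y_n=X_n+V_n\Theta V_n^*$, where $X_n$ is Hermitian and $V_n$ is any $n\times r$ matrix. Let $z>\limsup\la_1(X_n)$, and suppose that
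\[
M_n:=V_n^*(zI-X_n)^{-1}V_n\longrightarrow hI_r\qquad\text{with }h>0.
\]
Then for each fixed $i$ and all large $n$:
\begin{enumerate}
\item[a)] if $\tau_ih<1$, then $\la_i(Y_n)\le z$;
\item[b)] if $\tau_ih>1$, then $\la_i(Y_n)\ge z$;
\item[c)] in all cases, $\la_i(Y_n)\ge\la_{i+r}(X_n)$.
\end{enumerate}
\end{propo}

\begin{proof}
We drop the index $n$. The matrix $D=zI-X$ is positive definite for large $n$, and $Y-zI=V\Theta V^*-D$.

a) Since $\|V^*D^{-1/2}\|^2=\|M\|$, every $x$ satisfies $\|V^*x\|^2\le\|M\|\,x^*Dx$. The vectors $x$ orthogonal to the columns of $V$ of index less than $i$ form a subspace of codimension at most $i-1$. On this subspace,
\[
x^*V\Theta V^*x\le\tau_i\|V^*x\|^2\le\tau_i\|M\|\,x^*Dx\le x^*Dx
\]
for large $n$, because $\tau_i\|M\|\to\tau_ih<1$.

b) Here $i\le s$. Let $c\in\K^r$ be non-zero and supported on the first $i$ coordinates, and put $x=D^{-1}Vc$. Then $V^*x=Mc$ and $x^*Dx=c^*Mc$. Since $M\Theta M-M\to h^2\Theta-hI_r$, we get, uniformly in $c$,
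\[
x^*(Y-zI)x=c^*(M\Theta M-M)c\ge\big(h(\tau_ih-1)-o(1)\big)\|c\|^2>0 .
\]
In particular $x\ne0$, so these vectors, together with $0$, form a subspace of dimension $i$.

c) The span of the first $i+r$ eigenvectors of $X$ meets $\ker V^*$ in a subspace of dimension at least $i$, on which $x^*Yx=x^*Xx\ge\la_{i+r}(X)\|x\|^2$.
\end{proof}

\section{Proof of Theorem \ref{th:eig}}\label{sec:eig}

By Lemma \ref{lem:iso}, almost surely $U_n^*(zI-X_n)^{-1}U_n\to G(z)I_r$ for all rational $z>b$. So Proposition \ref{prop:bounds} applies to each such $z$, with $V_n=U_n$ and $h=G(z)$. As $G$ is continuous and strictly decreasing, the limit claimed for $\la_i(\wtX)$ equals
\[
\rho_i:=\inf\{z>b:\ \tau_iG(z)<1\}.
\]
Part a), applied to rational $z>\rho_i$, gives $\limsup\la_i(\wtX)\le\rho_i$. If $\rho_i>b$, part b), applied to rational $z\in(b,\rho_i)$, gives $\liminf\la_i(\wtX)\ge\rho_i$. If $\rho_i=b$, the same lower bound follows from part c). Indeed, $\mu$ charges every neighbourhood of $b$, so the number of eigenvalues of $X_n$ in any such neighbourhood tends to infinity, and $\liminf\la_{i+r}(X_n)\ge b$.

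The smallest eigenvalues are obtained by applying this result to $(-X_n,-P_n)$, for which the upper edge is $-a$, the Cauchy transform is $-G(-z)$, and the spikes are $-\theta_r\ge\dots\ge-\theta_1$.\qed

\section{Proof of Theorem \ref{th:vec}}\label{sec:vec}

Let $\wtu$ be a unit eigenvector of $\wtX$ with eigenvalue $\wtl$. Put $c=U_n^*\wtu$, so that $\|c\|=\|\Pi\wtu\|\le1$. Fix a real $z\notin[a,b]$. For large $n$ the resolvent $R=(zI-X_n)^{-1}$ exists, and $\|R\|\to1/\operatorname{dist}(z,[a,b])$. The eigenvalue equation can be rewritten as
\begin{equation}\label{eq:vec}
\wtu=RU_n\Theta c+(z-\wtl)R\wtu ,
\end{equation}
and Lemma \ref{lem:iso} gives, almost surely,
\begin{equation}\label{eq:lim}
U_n^*RU_n\to G(z)I_r,\qquad U_n^*R^2U_n\to-G'(z)I_r .
\end{equation}

In the setting of the theorem, take $z=\rho$. By Theorem \ref{th:eig}, $\wtl\to\rho$, so the last term of \eqref{eq:vec} tends to $0$. Multiplying \eqref{eq:vec} by $U_n^*$, and separately taking its squared norm, we find
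\[
c=\theta^{-1}\Theta c+o(1),\qquad 1=-G'(\rho)\|\Theta c\|^2+o(1).
\]
The first relation says that $c_j\to0$ whenever $\theta_j\ne\theta$, that is, $(\Pi-\Pi_\theta)\wtu\to0$. The second then becomes $1=-\theta^2G'(\rho)\|\Pi_\theta\wtu\|^2+o(1)$.\qed

\section{Proof of Theorem \ref{th:edge}}\label{sec:edge}

Suppose that $\wtl\to b$, and take a rational $z>b$. Then $\|(z-\wtl)R\|\to1$, so \eqref{eq:vec} gives $\limsup\|RU_n\Theta c\|\le2$. By \eqref{eq:lim},
\[
-G'(z)\,\limsup_{n\to\infty}\|\Theta c\|^2\le4 .
\]
Letting $z\downarrow b$ shows that $\Theta c\to0$, and hence $c\to0$. If $\wtl\to a$, let $z\uparrow a$ instead.\qed

\section{Proof of Theorem \ref{th:mult}}\label{sec:mult}

a) Since $AB$ and $BA$ have the same characteristic polynomial, $X_n(I+P_n)$ has the same eigenvalues as
\[
X_n^{1/2}(I+P_n)X_n^{1/2}=X_n+V_n\Theta V_n^*,\qquad V_n=X_n^{1/2}U_n .
\]
Lemma \ref{lem:iso}, applied to $t\mapsto t/(z-t)$, gives $V_n^*(zI-X_n)^{-1}V_n\to T(z)I_r$ for all rational $z\notin[a,b]$. The argument of Section \ref{sec:eig} now applies with $T$ in place of $G$. For the smallest eigenvalues, use $-X_n$, $-\Theta$ and the same $V_n$, with the indices reversed. The role of $G$ is then played by $-T(-z)=\int\frac{t}{z+t}\,\ud\mu(t)$, which is positive and strictly decreasing for $z>-a$.

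b) With the notation of Section \ref{sec:vec}, the eigenvalue equation is now
\begin{equation}\label{eq:vecmult}
\wtu=RX_nU_n\Theta c+(z-\wtl)R\wtu .
\end{equation}
Lemma \ref{lem:iso} gives $U_n^*RX_nU_n\to T(z)I_r$ and $U_n^*(RX_n)^2U_n\to K(z)I_r$, where
\[
K(z)=\int\frac{t^2}{(z-t)^2}\,\ud\mu(t)=-zT'(z)-T(z).
\]
Taking $z=\rho$, we get $c=\theta^{-1}\Theta c+o(1)$ and $1=K(\rho)\|\Theta c\|^2+o(1)$. We conclude as before, since $\theta^2K(\rho)=-\theta^2\rho T'(\rho)-\theta$.

c) Let $e\in\{a,b\}$ be the limit of $\wtl$, and let $z$ be rational and beyond that edge. As in Section \ref{sec:edge}, \eqref{eq:vecmult} gives $K(z)\limsup\|\Theta c\|^2\le4$. Suppose that $e>0$, which is automatic for $e=b$. Splitting the integrals at $t=e/2$ shows that $K(z)\ge-\frac e2T'(z)-O(1)$ as $z\to e$. Thus $K(z)\to\infty$, and $c\to0$.

If $e=a=0$, multiply \eqref{eq:vecmult} by $U_n^*$. Since $\|U_n^*R\|^2=\|U_n^*R^2U_n\|$, we obtain, for rational $z<0$,
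\[
\limsup_{n\to\infty}\|(I_r-T(z)\Theta)c\|^2\le\int\frac{z^2}{(z-t)^2}\,\ud\mu(t).
\]
As $z\uparrow0$, dominated convergence and $\mu(\{0\})=0$ show that the right side tends to $0$ and that $T(z)\to-1$. Hence $(I_r+\Theta)c\to0$, and $I_r+\Theta$ is invertible by hypothesis.\qed

\section{Appendix: convergence of compressed matrices}

The following fact is standard; compare the Appendix of \cite{bgn}. The proof below treats all entries of the matrix at once.

\begin{lem}\label{lem:iso}
Under the hypotheses of Section \ref{sec:hyp}, for every real function $f$ continuous on a neighbourhood of $[a,b]$,
\[
U_n^*f(X_n)U_n\convas\Big(\int f\,\ud\mu\Big)I_r .
\]
\end{lem}

\begin{proof}
Only the values of $f$ near $[a,b]$ matter for large $n$, so we may take $f$ bounded and continuous on $\R$. Then $\frac1n\Tr f(X_n)\convas\int f\,\ud\mu$. Put $A=f(X_n)-\frac1n\Tr f(X_n)\,I$, so that $\Tr A=0$ and $\|A\|\le2\|f\|_\infty$. It suffices to prove that
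\begin{equation}\label{eq:four}
\E\|U_n^*AU_n\|^4=O(n^{-2}),
\end{equation}
since then $\sum_n\|U_n^*AU_n\|^4$ is almost surely finite.

Let $c$ be uniform on the unit sphere of $\K^r$ and independent of everything else, and put $u=U_nc$. The map $M\mapsto(\E|c^*Mc|^4)^{1/4}$ is a norm on the $r\times r$ Hermitian matrices, hence equivalent to the operator norm. Therefore
\[
\E\|U_n^*AU_n\|^4\le C_r\,\E(u^*Au)^4 .
\]
The vector $u$ is independent of $A$ and, given $P_n$, it is uniform on the unit sphere of the range of $P_n$. If $P_n$ is invariant, $u$ is uniform on the unit sphere of $\K^n$. If $X_n$ is invariant, the conditional law of $u^*Au$ given $u$ does not depend on $u$. In either case we may replace $u$ by $g/\|g\|$, where $g$ is a standard Gaussian vector in $\K^n$, with $\E|g_k|^2=1$, independent of $A$.

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A$. Since $\|g\|$ is independent of $g/\|g\|$, the law of $g$ is unitarily invariant, and $\sum_k\alpha_k=0$, we have
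\[
\E\|g\|^8\;\E(u^*Au)^4=\E(g^*Ag)^4=\E\Big(\sum_{k=1}^n\alpha_k(|g_k|^2-1)\Big)^4=O(n^2).
\]
The last bound holds because, given $A$, the summands are independent and centred, with uniformly bounded fourth moments. As $\E\|g\|^8\ge(\E\|g\|^2)^4=n^4$, this proves \eqref{eq:four}.
\end{proof}

\end{document}
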